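# The character formula and the Plancherel measure for solvable groups over a $p$-adic field: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Maktouf's character formula for solvable almost algebraic $p$-adic groups, on neighbourhoods independent of the representation, and of his Plancherel formula in the unimodular case. The proofs also cover residual characteristic $2$.

**Résumé.** On redémontre brièvement deux théorèmes de Maktouf sur les groupes résolubles $p$-adiques, sans restriction sur la caractéristique résiduelle.

*Keywords:* orbit method, character formula, Weil representation, descent, Plancherel measure.

## 1. Introduction.

The aim of this paper is to simplify the proofs of the two main theorems of Maktouf [M2]. The first is a $p$-adic counterpart of the character formulas of Duflo–Heckman–Vergne [DHV], Bouaziz [Bo] and Khalgui–Torasso [KT]. The second is the Plancherel formula.

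Let $k$ be a finite extension of $\mathbb Q_p$ and $\varsigma$ a nontrivial additive character of $k$. Let $(G,F,\mathbf G)$ be an almost algebraic group over $k$ (see 2.2), with unipotent radical $U$, such that $G/FU$ is abelian. Gothic letters denote Lie algebras, and $G(\cdot)$ denotes a stabilizer.

For $g\in\mathfrak g^*$, the space $V=\mathfrak g/\mathfrak g(g)$ is symplectic. Let $G(g)^{\mathfrak g}$ be the double cover of $G(g)$ pulled back from $Mp(V)$. Suppose that $g$ is of unipotent type, that is, zero on a reductive factor of $\mathfrak g(g)$. Let $Y_G(g)$ be the set of classes of irreducible unitary representations $\tau$ of $G(g)^{\mathfrak g}$ which are nontrivial on the kernel of the cover and in which $U(g)$ acts by $\varsigma\circ g\circ\log$. Duflo [Du] attaches to $(g,\tau)$ an irreducible unitary representation $\pi_{g,\tau}$ of $G$, recalled in 6.1.

There is a neighbourhood $\mathcal U$ of $0$ in $\mathfrak g$ such that each pair $(g,\tau)$ admits a form $\lambda\in\mathfrak g(g)^*$, equal to $g$ on $\mathfrak u(g)$, with
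$$\tau(\exp Z)=\varsigma(\langle\lambda,Z\rangle)\,\mathrm{Id},\qquad Z\in\mathcal U\cap\mathfrak g(g)\tag{1.1}$$
(see 6.2). Let $f\in\mathfrak g^*$ extend both $g|_{\mathfrak u}$ and $\lambda$, and put $\mathcal O=G.f$.

For a semisimple $s\in G$, the set $\mathcal O_s$ of fixed points of $s$ in $\mathcal O$ is a finite union of coadjoint orbits of $G(s)$. It therefore carries a Liouville measure $\mu_{\mathcal O_s}$. If $x.f\in\mathcal O_s$, then $r=x^{-1}sx$ lies in $G(g)$. Choose a lift $\tilde r$ and put
$$\phi_{g,\tau,s}(x.f)=\operatorname{Tr}\tau(\tilde r)\,\Phi(\tilde r)\,\bigl|\det(1-r^{-1})_{(1-r)V}\bigr|^{-1/2},\tag{1.2}$$
where $\Phi$ is the phase of the metaplectic character, defined in 5.3. When $\pi_{g,\tau}$ is admissible, we write $\Theta_{g,\tau}$ for its character and $\theta_{g,\tau,s}(y)=\Theta_{g,\tau}(sy)$ for the restriction given by descent.

**Theorem 1.1.** *Every semisimple $s\in G$ admits an open $G(s)$-invariant neighbourhood $\mathcal V_s$ of $1$ in $G(s)$ with the following property. For every $(g,\tau)$ such that $G.g$ is closed, $\pi_{g,\tau}$ is admissible, and for every $\lambda$ satisfying (1.1),*
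$$\theta_{g,\tau,s}(\beta)=\int_{\mathcal O_s}\widehat{\beta\circ\exp}\,(l)\;\phi_{g,\tau,s}(l)\,d\mu_{\mathcal O_s}(l),\qquad\beta\in C_c^\infty(\mathcal V_s).\tag{1.3}$$
*The Fourier transform is taken on $\mathfrak g(s)$, and the Haar measures on $G(s)$ and $\mathfrak g(s)$ are tangent.*

In [M1] the neighbourhood depends on the representation. The uniform statement is proved in [M2] for $p\ne2$. That proof carries the formula through an induction on $\dim G$, evaluates Gauss integrals in a lattice model, and takes admissibility and several computations from [M1]. The proof below rests on three observations.

1. The representation $\pi_{g,\tau}$ is induced in one step from a subgroup whose unipotent radical acts through a Heisenberg group.
2. For a Heisenberg group, conjugation invariance alone gives the formula up to a locally constant factor on the reductive part. That factor need only be computed at $s$.
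3. Only finitely many Heisenberg situations occur, up to isomorphism. Uniformity follows without estimates.

Now let $G$ be unimodular, and fix Haar measures on $\mathfrak g$ and $\mathfrak u$. Given a $G$-orbit $\Omega\subset\mathfrak u^*$, take $g$ of unipotent type with $u=g|_{\mathfrak u}\in\Omega$, and a reductive factor $R$ of $G(g)$. The algebra $\mathfrak r$ embeds in $\mathfrak g/\mathfrak u$, and only finitely many subspaces arise in this way (see 3.1 and 6.1). Fix a Haar measure on each of them.

These choices determine the Plancherel measure of the preimage $\tilde R$ of $R$ in $G(g)^{\mathfrak g}$, and hence a measure $d\tau$ on $Y_G(g)$, which is a part of the dual of $\tilde R$. Put
$$\beta_\Omega=\int_{G/RU}x_*\mu_{U.u}\,d\dot x,\qquad\Theta_\Omega(\varphi)=2\int_{Y_G(g)}\Theta_{g,\tau}(\varphi)\,d\tau .$$
There is a unique measure $\mu$ on $G\backslash\mathfrak u^*$ such that the dual Haar measure on $\mathfrak u^*$ is
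$$dl=\int\beta_\Omega\,d\mu(\Omega).\tag{1.4}$$
In [M2] these objects are defined over a Zariski open, hence conull, subset of $\mathfrak u^*$, where $\mathfrak r$ is a Cartan–Duflo subalgebra. The normalizations there agree with ours.

**Theorem 1.2.** *If $G$ is unimodular, then $\Theta_\Omega$ is defined for almost every $\Omega$, and*
$$\varphi(1)=\int_{G\backslash\mathfrak u^*}\Theta_\Omega(\varphi)\,d\mu(\Omega),\qquad\varphi\in C_c^\infty(G).$$

Maktouf deduces this from (1.3) at every semisimple element. We obtain it by Fourier inversion on $\tilde R$, using (1.3) only for the group $U$. Neither strongly regular forms nor the closedness of generic orbits is needed.

Several ideas used below are borrowed. Reduction to a Heisenberg group is classical in the solvable theory [H2], [Du]. Determining the Weil operators from their covariance goes back to Howe [H1]. The value of the metaplectic character, which we recompute, is in [M1]; see also [Th]. A finiteness argument related to Lemma 5.5.1 is used in [M2] to control $\Phi$; here it controls the whole formula. Fourier inversion on the little group is the method of Kleppner and Lipsman [KL]. No result of [M1] or [M2] is used in the proofs.

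## 2. Notation and general facts.

**2.1.** Haar measures are left invariant, and the measure on a group is tangent to the one on its Lie algebra. We put $\hat\beta(l)=\int\beta(Z)\varsigma(\langle l,Z\rangle)\,dZ$. Symplectic spaces carry their self-dual measures. The Liouville measure of an orbit is the one which is self-dual on each tangent space.

For a semisimple automorphism $s$ of a vector space $E$, write $E=E(s)\oplus E_s$, where $E_s=(1-s)E$. Put $D(E)=|\det(1-s^{-1})_{E_s}|$. Then
$$D(E\oplus E^*)=|\det s_E|\,D(E)^2.\tag{2.1}$$

Let $P:E\to E^*$ be a symmetric isomorphism, $|P|$ its modulus for dual measures, and $Q(m)=\langle Pm,m\rangle$. Weil's index $\gamma(Q)=\overline{\gamma(-Q)}$ is the number of modulus one such that [We]
$$\int_E\int_E\alpha(v-m)\,\varsigma(\tfrac12Q(m))\,dm\,dv=|P|^{-1/2}\gamma(Q)\int_E\alpha,\qquad\alpha\in C_c^\infty(E).\tag{2.2}$$

**2.2.** In the triple $(G,F,\mathbf G)$, the group $F$ is a finite central subgroup of $G$, and $G/F$ is an open, Zariski dense subgroup of finite index in the group of $k$-points of the linear algebraic group $\mathbf G$.

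Fix a reductive factor $T\supset F$, so that $G=T\ltimes U$. Since $T/F$ is abelian, $T$ acts diagonalizably on $\bar k\otimes\mathfrak g$, and $G$ acts trivially on $\mathfrak g/\mathfrak u$. The $|F|$-th powers are central in $T$, so the centre of $T$ is open and of finite index. We use the following standard facts.

- **(A)** Every reductive $k$-subgroup of a linear algebraic $k$-group is conjugate into a given reductive factor by a rational point of the unipotent radical [BS, Prop. 5.1]. In particular, if $t\in T$ normalizes an algebraic subgroup $N\subset U$, the semisimple part of any element of $tN$ is $N$-conjugate to $t$.
- **(B)** The orbit of a rational point of an affine variety under a unipotent $k$-group is Zariski closed (Kostant–Rosenlicht). Its $k$-points form one orbit under the $k$-points of the group, since unipotent groups have trivial $H^1$.
- **(C)** The $k$-points of a homogeneous space of a linear algebraic $k$-group form finitely many orbits under the $k$-points of the group [BS, §6].
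- **(D)** The orbits of $G$ in $\mathfrak g^*$ and $\mathfrak u^*$ are locally closed [BZ, Appendix]. Hence they are homeomorphic to homogeneous spaces, and the orbit spaces are standard Borel spaces [Gl].

**2.3.** Put $\varphi^x(y)=|\det x_{\mathfrak g}|\,\varphi(xyx^{-1})$. Let $\sigma$ be an admissible unitary representation of a closed Lie subgroup $B\subset G$. Let $\pi=\operatorname{Ind}_B^G\sigma$ and $\delta(b)=|\det b_{\mathfrak g/\mathfrak b}|$.

**Lemma 2.3.1.** *The equality*
$$\operatorname{Tr}\pi(\varphi)=\int_{G/B}\operatorname{Tr}\sigma\bigl(\delta^{-1/2}\varphi^x|_B\bigr)\,d\dot x\tag{2.3}$$
*holds in $[0,\infty]$ when $\varphi=1_K$ for a compact open subgroup $K$. If $\pi$ is admissible, it holds for all $\varphi\in C_c^\infty(G)$.*

*Proof.* The operator $\pi(\varphi)$ has the locally constant kernel
$$(x,z)\mapsto|\det z_{\mathfrak g}|\int_B\varphi(xbz^{-1})\,\delta(b)^{-1/2}\sigma(b)\,db,$$
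whose values have finite rank. Choose $K$ under which $\varphi$ is bi-invariant, and split the space of $\pi$ along the $K$-orbits in $G/B$. These orbits are compact and open, so the trace of each diagonal block is the integral in (2.3) over the corresponding orbit.

For $\varphi=1_K$ all these traces are nonnegative. If $\pi$ is admissible, only finitely many summands contain a nonzero $K$-fixed vector, and the other blocks vanish. ∎

## 3. The exponential map.

**3.1.** The stabilizer $T(u)$ of a form $u\in\mathfrak u^*$ is an intersection of kernels of weights of $T$ in $\bar k\otimes\mathfrak u$. These stabilizers therefore form a finite family $\mathcal R$. Each of them contains $F$, so it is normal in $T$.

**3.2.** Fix a lattice $\mathfrak a_0\subset\mathfrak t$ such that $\exp$ is an isomorphism of $\frac14\mathfrak a_0$ onto an open central subgroup of $T$. We also require that the eigenvalues of its elements, in a faithful representation of $\mathbf G$, lie in the disc of convergence of $\exp$. For $X\in\mathfrak a_0$, the vectors of $\mathfrak u$ or $\mathfrak u^*$ fixed by $\exp X$ are then those killed by $X$. In particular, for $R\in\mathcal R$, we have $\exp X\in R$ if and only if $X\in\mathfrak r$.

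The exponential series maps $X+\mathfrak u$ into the coset $\exp(X)U$ of $G/F$, which we identify with the same coset in $G$. This defines an equivariant map
$$\exp:\ \mathcal U=\mathfrak a_0+\mathfrak u\longrightarrow\exp(\mathfrak a_0)\,U.$$
It is injective by the logarithm series, and surjective by the Jordan decomposition and (A). It is a measure-preserving diffeomorphism, because the eigenvalues of $(1-e^{-\operatorname{ad}Z})/\operatorname{ad}Z$ have absolute value $1$. The same construction applies to the other semidirect products below, and it commutes with equivariant homomorphisms of their unipotent radicals.

## 4. Descent.

Let $s\in T$. Take a lattice $\mathfrak a\subset\mathfrak a_0$ such that
$$|\xi(\exp X)-1|<|\xi(s)-1|\quad\text{for all }X\in\mathfrak a\text{ and all weights }\xi\text{ with }\xi(s)\ne1.\tag{4.1}$$
This condition depends only on $sF$. It implies that a vector of $\mathfrak u$ or $\mathfrak u^*$ fixed by $s\exp X$ is fixed by $s$.

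Let $B=R\ltimes N$, where $s\in R\in\mathcal R$ and $N\subset U$ is an $R$-stable algebraic subgroup. Put $\mathcal V_B=\exp(\mathfrak a\cap\mathfrak r)\,N(s)$.

**Lemma 4.1.** *The map $(x,y)\mapsto xsyx^{-1}$ induces a diffeomorphism of $N\times_{N(s)}\mathcal V_B$ onto $s\exp(\mathfrak a\cap\mathfrak r)N$, with constant Jacobian $D(\mathfrak n)$.*

*Proof.* The Jacobian is $|\det((sy)^{-1}-1)_{\mathfrak n_s}|$, which equals $D(\mathfrak n)$ by (4.1).

Let $t=s\exp X$ with $X\in\mathfrak a\cap\mathfrak r$. By (A), every element of $tN$ is $N$-conjugate to an element of $tN(t)\subset tN(s)$. Suppose that $x\in N$ conjugates one element of $tN(s)$ to another. After conjugating each by $N(s)$, we may assume that both have semisimple part $t$. Then $x\in N(t)\subset N(s)$. ∎

The character of an admissible representation $\sigma$ of $B$ therefore has a restriction $\theta$ to $s\mathcal V_B$. It is given by
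$$\theta(\beta)=\operatorname{Tr}\int_N\int_{\mathcal V_B}\alpha(x)\beta(y)\,\sigma(xsyx^{-1})\,dy\,dx\tag{4.2}$$
for any $\alpha\in C_c^\infty(N)$ of integral $1$. By change of variables, $\theta$ is the unique $N(s)$-invariant generalized function on $\mathcal V_B$ such that
$$\operatorname{Tr}\sigma(\varphi)=D(\mathfrak n)\int_{N/N(s)}\theta\bigl(\varphi^x(s\,\cdot)\bigr)\,d\dot x,\qquad\varphi\in C_c^\infty\bigl(s\exp(\mathfrak a\cap\mathfrak r)N\bigr).\tag{4.3}$$
For $B=G$ this is the restriction in Theorem 1.1.

## 5. The Heisenberg group and its extensions.

**5.1. Intertwining operators.** Let $N$ be a unipotent group, $u\in\mathfrak n^*$, $\mathfrak l$ a polarization at $u$, and $\chi=\varsigma\circ u\circ\log$ on $L=\exp\mathfrak l$. Kirillov's representation $\pi_u=\operatorname{Ind}_L^N\chi$ is irreducible and admissible. An automorphism $r$ of $N$ fixing $u$ is implemented by the operator
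$$S'_{\mathfrak l}(r)h(x)=C\int_{L/L\cap r(L)}h\bigl(r^{-1}(xy)\bigr)\chi(y)\,d\dot y,\tag{5.1}$$
where $C>0$ is chosen to make it unitary [LP], [Du, Ch. II].

**5.2. The Weil representation.** A *triple* $(R,V,I)$ consists of a group $R\in\mathcal R$, a subquotient $V$ of the $R$-module $\mathfrak g$ with an invariant symplectic form $\omega$, and a stable isotropic subspace $I\subset V$. Put $W=I^\perp/I$. By semisimplicity,
$$V\simeq W\oplus(I\oplus I^*)\tag{5.2}$$
as symplectic $R$-modules. We identify the Lagrangians of $W$ with those of $V$ that contain $I$.

Let $\tilde R$ be the pull-back of $Mp(V)$ to $R$. As in [Du], its elements are pairs $(r,\psi)$, where $\psi$ is a function on the Lagrangians of $V$, determined by $r$ up to sign. Like $T$, the group $\tilde R$ has a centre of finite index, so its irreducible unitary representations are finite dimensional.

For $X\in\mathfrak a_0\cap\mathfrak r$, define $\exp X\in\tilde R$ as the square of either lift of $\exp(X/2)$. The square of a lift of a central element is central. Applying this to $\exp(X/4)$ shows that the lifts of $\exp(X/2)$ are central. Hence $\exp$ is a homomorphism into the centre of $\tilde R$.

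Let $H$ be the Heisenberg group with Lie algebra $W\oplus k\zeta$, where $[v,w]=\omega(v,w)\zeta$. Let $\rho$ be its irreducible representation with central character $\varsigma$, realized using a Lagrangian $\ell\subset W$. We write $\rho(w)$ for $\rho(\exp w)$. The formula
$$S(r,\psi)=\psi(\ell)\,S'_{\ell+k\zeta}(r)$$
extends $\rho$ to a unitary representation $\Pi=S\rho$ of $\tilde R\ltimes H$, whose class does not depend on $\ell$ [Du, Ch. II].

Vectors smooth for $\rho$ are smooth for $S$. Indeed, the vectors fixed by a compact open subgroup of $H$ form a finite-dimensional space, on which an open subgroup of $\tilde R$ acts continuously.

**5.3. The function $\Phi$.** Let $\tilde s=(s,\psi)\in Mp(V)$ with $s$ semisimple. Choose an $s$-stable orthogonal decomposition $V=V_0\oplus V_1\oplus V_2$ with $V_0=V(s)$, and Lagrangians $\ell_i\subset V_i$ such that $s\ell_1=\ell_1$ and $s\ell_2\cap\ell_2=0$. Following [M1], put
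$$\Phi(\tilde s)=\psi(\ell_0+\ell_1+\ell_2)\,\overline{\gamma(Q)},\qquad Q(m)=\omega\bigl(m,(s^{-1}-1)^{-1}m\bigr)\quad(m\in\ell_2).$$

Such choices exist. Take $V_1=\ker(s+1)$. Over $\bar k$, the space $V_2$ is then an orthogonal sum of planes on which $s$ is not scalar, so a suitable $\ell_2$ exists over $\bar k$. The condition on $\ell_2$ is Zariski open, and rational Lagrangians are Zariski dense.

In a triple, any such choice for $W$ extends to $V$ by (5.2): add $I(s)$ to $\ell_0$ and $I_s$ to $\ell_1$. Thus $\Phi$ may be computed on $W$. Step 3 of the next proof, with $I=0$, also shows that $\Phi$ is independent of the choices.

**5.4. A character formula.** Fix a triple and an element $\tilde s=(s,\psi)$ of $\tilde R$. Put
$$\mathcal K_X(w,z)=\varsigma\bigl(\omega(w,z)+\tfrac12\omega(Xz,z)\bigr).$$

**Proposition 5.4.1.** *There is a neighbourhood of $0$ in $\mathfrak r$ such that, for all $X$ in it, all $\alpha\in C_c^\infty(W)$ of integral $1$ and all $\beta\in C_c^\infty(W(s))$,*
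$$\begin{aligned}\operatorname{Tr}\int_W\int_{W(s)}&\alpha(v)\beta(w)\,\rho(v)\,\Pi\bigl(\tilde s\exp(X+w)\bigr)\,\rho(-v)\,dw\,dv\\&=\Phi(\tilde s)\,D(W)^{-1/2}\int_{W(s)}\int_{W(s)}\beta(w)\,\mathcal K_X(w,z)\,dw\,dz.\end{aligned}\tag{5.3}$$

*Proof. Step 1: invariance.* Up to a scalar that is locally constant in $(X,v,w)$, the operator under the integral sign is
$$S(\tilde s\exp X)\,\rho\Bigl(\bigl((s\exp X)^{-1}-1\bigr)v+\frac{1-e^{-X}}{X}\,w\Bigr).$$
For small $X$, the argument of $\rho$ is a surjective linear function of $(v,w)$. Integrating along its fibres turns the double integral into $S(\tilde s\exp X)\rho(\eta_X)$, where $\eta_X\in C_c^\infty(W)$ is locally constant in $X$. This operator has finite rank, and its trace is locally constant in $X$.

The trace is unchanged when $\alpha$ is translated, so it depends on $\alpha$ only through $\int\alpha$. Denote it by $\theta_X(\beta)$. For $v\in W(s)$, the element $\exp v$ commutes with $\tilde s$, and
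$$\operatorname{Ad}(\exp v)(X+w)=X+(w-Xv)+\bigl(\omega(v,w)+\tfrac12\omega(Xv,v)\bigr)\zeta .$$
Consequently
$$\theta_X(w)=\varsigma\bigl(\omega(v,w)+\tfrac12\omega(Xv,v)\bigr)\,\theta_X(w-Xv).\tag{5.4}$$

By Fourier transformation, $\theta_X(w)=\int\mathcal K_X(w,z)\,d\nu_X(z)$ for a unique distribution $\nu_X$ on $W(s)$. The operation on the right of (5.4) changes $\mathcal K_X(w,z)$ into $\mathcal K_X(w,z-v)$. So $\nu_X$ is translation invariant, and $d\nu_X=c(X)\,dz$. This is (5.3) with a factor $c(X)$, independent of $\alpha$ and $\beta$, in place of $\Phi(\tilde s)D(W)^{-1/2}$.

*Step 2: the factor is constant near $0$.* Fix one $\alpha$, and one $\beta$ with $\beta(0)=1$. For small $X$ the left side of (5.3) is constant, by Step 1. The double integral on the right equals $1$ for small $X$, because $\hat\beta$ has compact support. Hence $c(X)=c(0)$ near $0$.

*Step 3: the value $c(0)$.* Decompose $W=W_0\oplus W_1\oplus W_2$ as in 5.3, and take $\ell=\ell_0+\ell_1+\ell_2$. Both $\rho$ and $S'=S'_{\ell+k\zeta}(s)$ are tensor products, so $c(0)=\psi(\ell)\,c_0c_1c_2$. Each trace is computed by integrating a kernel over the diagonal. On $W_0$, Fourier inversion gives $\operatorname{Tr}\rho(\beta)=\beta(0)$, so $c_0=1$.

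On $W_1$, realize $\rho$ in $L^2(\ell')$, where $\ell'$ is an $s$-stable Lagrangian complement of $\ell_1$. For $a\in\ell'$,
$$\rho(a)S'\rho(-a)h(x)=|\det s_{\ell'}|^{-1/2}\,h\bigl(s^{-1}x+(1-s^{-1})a\bigr).$$
Averaging against $\alpha'(a)\,da$ gives a kernel with diagonal $|\det s_{\ell'}|^{-1/2}D(\ell')^{-1}\alpha'(x)$. The operators $\rho(\ell_1)$ are multiplications, and conjugating by them leaves the diagonal unchanged. By (2.1), $c_1=D(W_1)^{-1/2}$.

On $W_2$, the model consists of the functions with $h(v+m)=\varsigma(\frac12\omega(v,m))h(v)$ for $m\in\ell_2$, and
$$S'h(v)=C\int_{\ell_2}\varsigma\bigl(\tfrac12\omega(y,v)\bigr)\,h\bigl(s^{-1}(v+y)\bigr)\,dy.$$
Let $J,P:\ell_2\to W_2/\ell_2=\ell_2^*$ be induced by $s^{-1}-1$ and by its inverse. The map $J$ is bijective because $s\ell_2\cap\ell_2=0$. Jacobi's identity for the minors of an inverse matrix gives $|P|=|J|/D(W_2)$. The map $P$ is symmetric, since $(s^{-1}-1)^{-1}+(s-1)^{-1}=-1$.

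Up to multiplications by phases, $S'$ is a Fourier transform composed with the substitution $J$. Being unitary, it has a kernel of constant modulus $|J|^{-1/2}$. At $v=(s^{-1}-1)^{-1}m$ we have $s^{-1}v=v+m$, so the diagonal value comes from $y=0$. It equals
$$|J|^{-1/2}\varsigma\bigl(\tfrac12\omega(v,m)\bigr)=|J|^{-1/2}\varsigma\bigl(-\tfrac12Q(m)\bigr).$$
Conjugation by $\rho(W_2)$ translates the diagonal. Substituting $v=Pm$ and applying (2.2), we get
$$c_2=|J|^{-1/2}\,|P|^{1/2}\,\overline{\gamma(Q)}=D(W_2)^{-1/2}\,\overline{\gamma(Q)}.$$
Thus $c(0)=\Phi(\tilde s)D(W)^{-1/2}$. ∎

**5.5. Choice of the neighbourhood.**

**Lemma 5.5.1.** *For each $R\in\mathcal R$, there are finitely many triples $(R,V,I)$ up to isomorphism.*

*Proof.* The semisimple $R$-module $\mathfrak g$ has finitely many subquotients up to isomorphism. By (5.2), it remains to show that the invariant symplectic forms on a fixed module $W$ fall into finitely many classes.

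Over $\bar k$, two such forms are related by $\omega'=\omega(A\,\cdot,\cdot)$, where $A$ is invertible, self-adjoint and commutes with $R$. The operator $A$ has a square root in $\bar k[A]$, which carries one form to the other. So the forms make up a homogeneous space of $\operatorname{Aut}_R(W)$, and (C) applies. ∎

Given $s\in T$, we can therefore choose $\mathfrak a$ satisfying (4.1) so that (5.3) holds for every triple with $s\in R$, every lift of every element of $sF$, and every $X\in\mathfrak a\cap\mathfrak r$. We put
$$\mathcal V_s=\exp(\mathfrak a)\,U(s).$$
This is an open normal subgroup of $G(s)$, chosen without reference to any representation.

---

**THE CHARACTER FORMULA**

## 6. The representations $\pi_{g,\tau}$.

**6.1.** Let $g$ be of unipotent type and $u=g|_{\mathfrak u}$. By (A), after conjugating $g$ we may assume that $G(u)=R\ltimes U(u)$ with $R=T(u)\in\mathcal R$. The group $R$ fixes every extension of $u$ to $\mathfrak g$. Hence $G(g)=R\ltimes U(g)$, and $Y_G(g)$ is identified with the set of irreducible unitary representations of $\tilde R$ that do not factor through $R$.

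Write $E^\circ$ for the orthogonal in $\mathfrak u$ of a subspace $E$, relative to $u([\cdot,\cdot])$. If $E^\circ\subset E$, then
$$\text{the orthogonal of }\mathfrak r+E\text{ in }\mathfrak g,\text{ relative to }g([\cdot,\cdot]),\text{ is }\mathfrak r+E^\circ.\tag{6.1}$$
Indeed, if $Z\in\mathfrak g$ is orthogonal to $E$, then $Z.u$ vanishes on $\mathfrak u(u)\subset E$, so it lies in $\mathfrak u.u$. Thus $Z\in\mathfrak g(u)+\mathfrak u=\mathfrak r+\mathfrak u$, and (6.1) follows because $\mathfrak r\subset\mathfrak g(g)$.

In particular, for any polarization $\mathfrak l$ at $u$, the space $\mathfrak r+\mathfrak l$ defines a Lagrangian of $V$. The formula $S_u(r,\psi)=\psi(\mathfrak r+\mathfrak l)\,S'_{\mathfrak l}(r)$ extends $\pi_u$ to $\tilde R\ltimes U$, independently of $\mathfrak l$ up to equivalence [Du, Ch. II]. Duflo's construction [Du, Ch. III], applied to the canonical subalgebra $\mathfrak g(g)+\mathfrak u$, reads
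$$\pi_{g,\tau}=\operatorname{Ind}_{RU}^G\bigl(\tau\otimes S_u\pi_u\bigr).\tag{6.2}$$

**6.2.** By Schur's lemma, $X\mapsto\tau(\exp X)$ is a character of $\mathfrak a_0\cap\mathfrak r$. Choose $f\in\mathfrak g^*$ extending $u$ so that this character is $\varsigma\circ f$. Since $G$ fixes $f-g\in\mathfrak u^\perp$, the forms $f$ and $g$ have the same stabilizer and define the same alternating form. Moreover $\mathcal O=G.f$ is a translate of $G.g$.

The form $\lambda=f|_{\mathfrak g(g)}$ satisfies (1.1). Indeed, conjugation by $U(g)$ reduces (1.1) to the evident case $Z=X+Y$, with $X\in\mathfrak r$ and $Y\in\mathfrak u(g)$ commuting. Conversely, every $f$ allowed in the introduction is of this kind.

## 7. Reduction to a Heisenberg group.

**7.1.** The whole reduction is contained in the following lemma.

**Lemma 7.1.1.** *There is an $R$-stable subalgebra $\mathfrak n\subset\mathfrak u$ such that $\mathfrak n^\circ\subset\mathfrak n$ and $u([\mathfrak n,[\mathfrak n,\mathfrak n]])=0$.*

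*Proof.* Take $\mathfrak n$ minimal among the $R$-stable subalgebras with $\mathfrak n^\circ\subset\mathfrak n$. Let $\mathfrak n=\mathfrak n^1\supset\mathfrak n^2\supset\cdots$ be its lower central series. Suppose that $u(\mathfrak n^3)\ne0$, and let $j\ge3$ be maximal with $u(\mathfrak n^j)\ne0$.

The ideal $\mathfrak c=\mathfrak n^{j-1}$ is isotropic, since $2j-2>j$. The stabilizer $\mathfrak n'=\mathfrak n\cap\mathfrak c^\circ$ of $u|_{\mathfrak c}$ is a proper $R$-stable subalgebra of $\mathfrak n$. Its orthogonal is $\mathfrak n^\circ+\mathfrak c$, which lies in $\mathfrak n'$. This contradicts minimality. ∎

Put $\mathfrak m=\mathfrak n^\circ$, $N=\exp\mathfrak n$ and $B=RN$. By (6.1), the subspace $I=(\mathfrak r+\mathfrak m)/\mathfrak g(g)$ is isotropic in $V$, with $I^\perp=\mathfrak b/\mathfrak g(g)$. We obtain a triple with $W=\mathfrak n/\mathfrak m$.

Write $\bar Y$ for the class in $W$ of $Y\in\mathfrak n$. The lemma says that $Y\mapsto\bar Y+u(Y)\zeta$ is a Lie algebra homomorphism. It defines an $R$-equivariant homomorphism $N\to H$. Hence $\sigma=\tau\otimes\Pi$ is an admissible representation of $B$.

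The preimage $\mathfrak l\subset\mathfrak n$ of a Lagrangian of $W$ is a polarization of $\mathfrak u$ at $u$. Induction in stages identifies $\operatorname{Ind}_N^U\rho$ with $\pi_u$. Since $L$ and $r(L)$ both lie in $N$, the integral in (5.1) is the same for $N$ as for $U$, and unitarity fixes the positive constant. So $\operatorname{Ind}_B^{RU}\sigma=\tau\otimes S_u\pi_u$, and
$$\pi_{g,\tau}=\operatorname{Ind}_B^G\sigma.\tag{7.1}$$

For $X\in\mathfrak r$ and $Y,Z\in\mathfrak n$, expanding $e^{-\operatorname{ad}Z}$ gives
$$\varsigma\bigl(\langle\exp(Z).f,\,X+Y\rangle\bigr)=\varsigma\bigl(\langle f,X+Y\rangle\bigr)\,\mathcal K_X(\bar Y,\bar Z).\tag{7.2}$$

**7.2.** Let $s\in T$. If $s\in R$, put, for $\beta\in C_c^\infty(\mathfrak g(s))$,
$$\Lambda(\beta)=\int_{W(s)}\int_{\mathfrak r\times\mathfrak n(s)}\beta(X+Y)\,\varsigma(\langle f,X+Y\rangle)\,\mathcal K_X(\bar Y,z)\,dX\,dY\,dz.$$

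**Lemma 7.2.1.** *If $s\notin R$, then $\mathcal O_s$ is empty. If $s\in R$, then $\mathcal O_s=TU(s).f$, and there is a positive $N(s)$-invariant measure $\nu$ on $N(s).f$ such that*
$$\Lambda(\beta)=\int\hat\beta\,d\nu,\qquad\mu_{\mathcal O_s}=\int_{T/R}\int_{U(s)/N(s)}(ty)_*\nu\;d\dot y\,d\dot t.\tag{7.3}$$

*Proof.* For $t\in T$ put $s_t=t^{-1}st\in sF$. Suppose that $s$ fixes $tn.f$, with $n\in U$. Then $n^{-1}s_tn\in R\,U(g)$, so $s\in R$. By (A), $n^{-1}s_tn$ is $U(g)$-conjugate to $s_t$, so $n\in U(s)U(g)$. This gives the description of $\mathcal O_s$, the reverse inclusion being clear.

Let $\mathfrak b(s)^\perp$ be the annihilator of $\mathfrak b(s)$ in $\mathfrak g(s)^*$, with the measure dual to that of $\mathfrak g(s)/\mathfrak b(s)$. By (7.2) and Fourier inversion, $\Lambda(\beta)=\int\hat\beta\,d\nu$, where $\nu$ integrates first over the cosets $\exp(Z).f+\mathfrak b(s)^\perp$ and then over $\bar Z\in W(s)$. This measure is $N(s)$-invariant.

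The spaces $\mathfrak g(s)$ and $\mathfrak g_s$ are orthogonal. By (6.1), the orthogonal of $\mathfrak b(s)$ in $\mathfrak g(s)$ is therefore $\mathfrak r+\mathfrak m(s)$, so $\mathfrak m(s).f=\mathfrak b(s)^\perp$. The orbit $\exp(\mathfrak m(s)).f$ lies in $f+\mathfrak b(s)^\perp$ and has the same dimension. By (B), the two are equal. Hence $\nu$ is carried by $N(s).f$.

It remains to compare the two sides of the second equality. By integration in stages, both are invariant measures on $TU(s).f$, so it suffices to compare their densities at $f$. The tangent space $V(s)$ has a filtration with successive quotients
$$I(s)\simeq\mathfrak b(s)^\perp,\qquad W(s),\qquad\mathfrak g(s)/\mathfrak b(s).$$
The right side gives the middle quotient its self-dual measure, and gives the outer quotients measures dual under $\omega$. Their product is the self-dual measure of $V(s)$. ∎

## 8. Proof of Theorem 1.1.

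The statement is compatible with conjugating $s$, and it depends only on the orbit of $(g,\tau,\lambda)$. So we may assume that $s\in T$ and that $g$ is as in 6.1. Take $\mathfrak a$ and $\mathcal V_s$ as in 5.5.

**8.1. The character of $\sigma$.** Suppose that $s\in R$. For $X\in\mathfrak a\cap\mathfrak r$ and $Y\in\mathfrak n(s)$ we have
$$\sigma\bigl(s\exp(X+Y)\bigr)=\varsigma(\langle f,X+Y\rangle)\;\tau(\tilde s)\otimes\Pi\bigl(\tilde s\exp(X+\bar Y)\bigr).$$
Insert this in (4.2) and integrate along the fibres of $\mathfrak n\to W$ and $\mathfrak n(s)\to W(s)$. Applying (5.3) for each $X$, we find that the restriction of the character of $\sigma$ is
$$\theta(\beta)=\operatorname{Tr}\tau(\tilde s)\,\Phi(\tilde s)\,D(W)^{-1/2}\,\Lambda(\beta\circ\exp).\tag{8.1}$$
The integrals over $X$ and $z$ may be exchanged, since the integral over $Y$ has compact support in $(X,z)$. The same formula holds with any $s_t$ in place of $s$.

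**8.2. Admissibility.** Apply (8.1) with $s=1$. Let $K=\exp\mathfrak k$ be a small compact open subgroup, where $\mathfrak k\subset\mathfrak g$ is a lattice. Then $\widehat{1_{\mathfrak k}}\ge0$, and (2.3) and (7.3) give
$$\operatorname{Tr}\pi_{g,\tau}(1_K)=\dim\tau\int_{\mathcal O}\widehat{1_{\mathfrak k}}\,d\mu_{\mathcal O}.$$
If $G.g$ is closed, then so is $\mathcal O$, and $\mu_{\mathcal O}$ is a Radon measure on $\mathfrak g^*$. The trace is thus finite for arbitrarily small $K$, so $\pi_{g,\tau}$ is admissible. For the same reason, every $\mu_{\mathcal O_s}$ is a Radon measure.

**8.3. The character of $\pi_{g,\tau}$.** Let $\varphi\in C_c^\infty(s\exp(\mathfrak a)U)$. If $s\notin R$, then by (4.1) the support of $\varphi$ misses the normal subgroup $RU$. By (2.3) and Lemma 7.2.1, both sides of (1.3) vanish.

Let $s\in R$, and write $\phi=\phi_{g,\tau,s}$. For $t\in T$ and $y\in U(s)$, definition (1.2) gives
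$$\phi(ty.f)=\operatorname{Tr}\tau(\tilde s_t)\,\Phi(\tilde s_t)\,D(V)^{-1/2}.$$
Since $I^*\simeq\mathfrak g/\mathfrak b$, formulas (5.2) and (2.1) give
$$\delta(s)^{-1/2}D(\mathfrak n)\,D(W)^{-1/2}=D(\mathfrak u)\,D(V)^{-1/2}.$$
For $n\in U$, the function $\varphi^{tn}|_B$ is supported in $s_t\exp(\mathfrak a\cap\mathfrak r)N$, where $\delta$ equals $\delta(s)$. Combining (2.3), formula (4.3) for $B$, and (8.1), we obtain
$$\Theta_{g,\tau}(\varphi)=D(\mathfrak u)\int_{T/R}\phi(t.f)\int_{U/N(s)}\Lambda\bigl(\varphi^{tn}(s_t\exp\cdot)\bigr)\,d\dot n\,d\dot t.$$

Write $n=x'y$ with $x'\in U/U(s)$ and $y\in U(s)/N(s)$. Put $x=tx't^{-1}$ and $\beta_x(Z)=\varphi^x(s\exp Z)$. Then
$$\varphi^{tn}(s_t\exp Z)=|\det t_{\mathfrak u}|\,\beta_x(ty.Z).$$
The Fourier transform of this function is $l\mapsto|\det t_{\mathfrak u_s}|\,\hat\beta_x(ty.l)$, and $|\det t_{\mathfrak u_s}|\,d\dot x'=d\dot x$. So (7.3) yields
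$$\Theta_{g,\tau}(\varphi)=D(\mathfrak u)\int_{U/U(s)}\int_{\mathcal O_s}\hat\beta_x\,\phi\;d\mu_{\mathcal O_s}\,d\dot x.$$
The rearrangement is justified by absolute convergence: $\phi$ is bounded, $\mu_{\mathcal O_s}$ is Radon, and by Lemma 4.1 the map $x\mapsto\beta_x$ is locally constant with compact support modulo $U(s)$.

The right side of (1.3) is $U(s)$-invariant, and we have shown that it satisfies (4.3) for $G$. It is therefore equal to $\theta_{g,\tau,s}$. ∎

---

**THE PLANCHEREL MEASURE**

From now on $G$ is unimodular, so it preserves the Haar measures of $\mathfrak u$ and $\mathfrak u^*$.

## 9. Disintegration of the Haar measure.

For completeness we recall the usual construction of $\mu$ (compare [DR]).

**Lemma 9.1.** *There is a unique positive Borel measure $\mu$ satisfying (1.4), and $\beta_\Omega$ is a Radon measure for almost every $\Omega$.*

*Proof.* We first check that $\beta_{G.u}$ is a Borel function of $u$. The image of $G(u)$ in $T=G/U$ belongs to $\mathcal R$. It contains a given $R\in\mathcal R$ exactly when $u$ lies in the $\sigma$-compact set $U.(\mathfrak u^*)^R$, so it is Borel in $u$.

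The measure $\mu_{U.u}$ is also Borel in $u$. Take a basis $(e_j)$ adapted to a complete flag of ideals $(\mathfrak u_j)$. On the Borel set where $\mathcal J=\{j:e_j\notin\mathfrak u_{j-1}+\mathfrak u(u)\}$ is fixed, $\mu_{U.u}$ is the image of $|\det(u([e_i,e_j]))_{i,j\in\mathcal J}|^{1/2}dx$ under $x\mapsto\prod_{j\in\mathcal J}\exp(x_je_j).u$. Here the product is taken in decreasing order, and $dx$ is self-dual.

Now choose a continuous $h>0$ on $\mathfrak u^*$ of integral $1$, and let $\mu_0$ be the image of $h\,dl$ in $G\backslash\mathfrak u^*$. By (D) and the disintegration theorem, $dl=\int\nu_\Omega\,d\mu_0$ for essentially unique measures $\nu_\Omega$ carried by $\Omega$. They satisfy $\nu_\Omega(h)=1$, so they are Radon.

By uniqueness, almost every $\nu_\Omega$ is invariant under a countable dense subgroup of $G$, and hence under $G$. It is then equal to $\beta_\Omega/\beta_\Omega(h)$. So $d\mu=\beta_\Omega(h)^{-1}d\mu_0$ satisfies (1.4). Testing (1.4) on $h1_E$, for invariant Borel sets $E$, proves uniqueness. ∎

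## 10. The Plancherel formula for $G$.

For $\varphi\in C_c^\infty(G)$, let $\varphi_{\mathfrak u}$ be the function $\varphi\circ\exp$ on $\mathfrak u$.

**Proposition 10.1.** *Let $g$ be of unipotent type, $u=g|_{\mathfrak u}$ and $\Omega=G.u$. Suppose that $\beta_\Omega$ is Radon. Then every $\pi_{g,\tau}$ is admissible, $\tau\mapsto\Theta_{g,\tau}(\varphi)$ is integrable, and*
$$\Theta_\Omega(\varphi)=\int_\Omega\widehat{\varphi_{\mathfrak u}}\,d\beta_\Omega.\tag{10.1}$$

*Proof.* Take $g$ as in 6.1 and put $\sigma_\tau=\tau\otimes S_u\pi_u$. For $\eta\in C_c^\infty(RU)$, the function
$$h(\tilde r)=\operatorname{Tr}\bigl(S_u(\tilde r)\,\pi_u(\eta(r\,\cdot))\bigr)$$
lies in $C_c^\infty(\tilde R)$, since $S_u$ is smooth by the argument of 5.2. It takes opposite values on the two lifts of $r$, so it is killed by the representations that factor through $R$. For the others, $\operatorname{Tr}\tau(h)=2\operatorname{Tr}\sigma_\tau(\eta)$. Fourier inversion on $\tilde R$ therefore gives
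$$2\int_{Y_G(g)}\operatorname{Tr}\sigma_\tau(\eta)\,d\tau=h(1)=\operatorname{Tr}\pi_u(\eta|_U).$$

Take $\eta=\varphi^t|_{RU}$ and integrate over $t\in T/R$. Kirillov's formula, which is Theorem 1.1 for the group $U$, gives
$$2\int_{T/R}\int_{Y_G(g)}\operatorname{Tr}\sigma_\tau(\varphi^t|_{RU})\,d\tau\,d\dot t=\int_{T/R}\operatorname{Tr}\pi_u(\varphi^t|_U)\,d\dot t=\int_\Omega\widehat{\varphi_{\mathfrak u}}\,d\beta_\Omega.\tag{10.2}$$
By (6.2) and (2.3), it remains only to prove admissibility and to exchange the two integrals on the left.

Let $K$ be a compact open subgroup under which $\varphi$ is bi-invariant. Let $d(\tau,t)$ be the dimension of the space of vectors of $\sigma_\tau$ fixed by $t^{-1}Kt\cap RU$. Conjugation by $t$ preserves the Haar measures of $RU$ and $U$, so
$$\operatorname{Tr}\sigma_\tau(1_K^t|_{RU})=\operatorname{vol}(K\cap RU)\,d(\tau,t),\qquad d(\tau,t)\le\dim\tau\,\frac{\operatorname{Tr}\pi_u(1_K^t|_U)}{\operatorname{vol}(K\cap U)}.$$
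For the function $1_K$, the integrands in (10.2) are nonnegative on the left and in the middle, and the right side is finite. Thus $d$ is integrable in $(\tau,t)$. By the inequality, it is also integrable in $t$ for each $\tau$. Lemma 2.3.1 then shows that every $\pi_{g,\tau}$ is admissible.

Finally, $\sigma_\tau(\varphi^t|_{RU})$ has rank at most $d(\tau,t)$ and norm at most $\|\varphi|_{RU}\|_1$. Its trace is dominated by a constant multiple of $d(\tau,t)$, and Fubini's theorem applies. ∎

*Proof of Theorem 1.2.* By Lemma 9.1, formula (10.1) holds for almost every $\Omega$. Hence
$$\int\Theta_\Omega(\varphi)\,d\mu(\Omega)=\int_{\mathfrak u^*}\widehat{\varphi_{\mathfrak u}}(l)\,dl=\varphi(1).\qquad∎$$
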